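\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of a de Bruijn--Erd\H os theorem in the $L_1$-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Euclidean plane, $n$ points that do not all lie on one line determine at least $n$ lines. Kantor and Patk\'os showed that this remains true in the $L_1$ metric, where lines are defined by {\em betweenness}, if the points have distinct $x$-coordinates and distinct $y$-coordinates.

We give a short proof of their theorem. Reading the points from left to right, we write down at least $n$ pairs, each of which can be recovered from its line. A brief additional argument gives their second theorem, on arbitrary point sets, with $n/4$ lines in place of $n/37$.
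\end{abstract}

\section{Betweenness and lines}

A classical result associated with de Bruijn and Erd\H os~\cite{dBE} says that $n$ non-collinear points of the Euclidean plane span at least $n$ lines. The statement makes sense in any metric space $(V,\rho)$. As in Menger~\cite{Menger}, a point $b$ is {\em between} $a$ and $c$, written $[abc]$, when $\rho(a,b)+\rho(b,c)=\rho(a,c)$. Two distinct points $a,b$ {\em define} the {\em line}
\[
\langle a,b\rangle=\{a,b\}\cup\{z\in V:\ [zab]\text{ or }[azb]\text{ or }[abz]\}.
\]
A line equal to $V$ is {\em universal}. Chen and Chv\'atal~\cite{CC} raised the following question.

\begin{center}
{\em Must a metric space with $n\ge2$ points and no universal line\\ have at least $n$ distinct lines?}
\end{center}

We consider finite subsets of the plane with the $L_1$ distance $|x-x'|+|y-y'|$. Such a set is {\em non-degenerate} if its points have distinct $x$-coordinates and distinct $y$-coordinates. Our purpose is to give a simple proof of the main theorem of Kantor and Patk\'os~\cite{KP}.

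\begin{theorem}\label{thm:main1}
Let $X$ be a non-degenerate set of $n\ge2$ points in the plane with the $L_1$ metric. If $X$ has no universal line, then it has at least $n$ distinct lines.
\end{theorem}

For arbitrary sets, Kantor and Patk\'os found $n/37$ lines. Our argument gives this with a better constant.

\begin{theorem}\label{thm:main2}
Let $X$ be any set of $n\ge2$ points in the plane with the $L_1$ metric. If $X$ has no universal line, then it has at least $n/4$ distinct lines.
\end{theorem}

The map $(x,y)\mapsto(\frac{x+y}{2},\frac{x-y}{2})$ is an isometry from the $L_\infty$ plane to the $L_1$ plane. Hence, as in~\cite{KP}, both theorems carry over to the $L_\infty$ metric. There, non-degeneracy means that $|x-x'|\ne|y-y'|$ for any two points of the set.

The proof of Theorem~\ref{thm:main1} in~\cite{KP} splits the set into antichains and builds several families of lines from neighboring antichains. It then compares the families, treats the lowest antichain separately, and chooses among four partial orders. The proof below needs only the left-to-right order and two short lemmas.

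Let us end the introduction with the related results; see Chv\'atal's survey~\cite{survey} for many more. To our knowledge, the general question is still open. For $n$ points without a universal line,
\begin{itemize}
\item Aboulker, Chen, Huzhang, Kapadia and Supko~\cite{ACHKS} found $\Omega(\sqrt n)$ lines in every metric space, and Huang~\cite{Huang} raised this to $\Omega(n^{2/3})$;
\item Aboulker, Lagarde, Malec, Methuku and Tompkins~\cite{ALMMT} found $n$ lines in every poset, under a different notion of line, in which two incomparable points always form a line by themselves;
\item Kantor~\cite{Kantor} found $\lceil n/2\rceil$ lines in every subset of the $L_1$ plane. Her bound, which has a much longer proof, is stronger than Theorem~\ref{thm:main2}, and we do not recover it.
\end{itemize}

Two of our ingredients have precedents. Representing a line by an extreme pair among those that define it is the method of~\cite{Kantor}, and our crossing pairs are close to the arrows used there. Telling two lines apart by a point just outside one of them already occurs in~\cite[Section~3]{KP}. What we add is an explicit choice of pairs that charges each line to a single point and makes the count immediate. The reduction in Section~\ref{sec:arb} follows the plan of~\cite[Section~4]{KP}. No result from these papers is assumed.

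\section{Two kinds of pairs; their lines are distinct}\label{sec:pairs}

In this section we single out some pairs of points and show that no two of them define the same line.

In the $L_1$ metric, $[abc]$ holds exactly when each coordinate of $b$ lies weakly between the corresponding coordinates of $a$ and $c$. The $y$-coordinate of a point will be called its {\em height}. The two {\em sides} of a point are the open half-planes above it and below it.

Here and in Section~\ref{sec:count}, $p_1,\dots,p_n$ are the points of a non-degenerate set, listed from left to right, $n\ge2$, and $y_i$ is the height of $p_i$. The set is allowed to have a universal line. For distinct indices $i,j,k$ we have the following rule:

\begin{center}
{\em $p_k\in\langle p_i,p_j\rangle$ if and only if the heights of these three points,\\ read from left to right, are monotone.}
\end{center}

Call a pair of indices $(i,j)$ with $i<j$
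\begin{itemize}
\item {\em crossing} if $j\ge i+2$, the points $p_{i+1},\dots,p_{j-1}$ lie on one side of $p_i$, and $p_j$ lies on the other;
\item {\em closing} if $p_i$ and $p_{j+1},\dots,p_n$ lie on one side of $p_j$, and $p_{i+1},\dots,p_{j-1}$ lie on the other (either list may be empty).
\end{itemize}
No pair is of both kinds. Indeed, in a crossing pair $p_{i+1}$ is on the same side of $p_j$ as $p_i$, which a closing pair forbids. A pair of either kind is {\em marked}.

\begin{lemma}\label{lem:distinct}
Different marked pairs define different lines.
\end{lemma}

\begin{proof}
Let $(i,j)$ be marked and let $L=\langle p_i,p_j\rangle$. We show how to recover $i$ and $j$ from $L$. Reflecting in the $x$-axis if necessary, assume $y_i<y_j$. The points $p_{i+1},\dots,p_{j-1}$ are all below $p_i$ if the pair is crossing, and all above $p_j$ if it is closing. In both cases none of them is in $L$. So $p_j$ is the first point of $L$ to the right of $p_i$, and it is enough to recover $i$.

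We claim that $i$ is the largest index such that $L=\langle p_i,p_l\rangle$ for some $l>i$. Suppose instead that $L=\langle p_k,p_l\rangle$ with $i<k<l$. Since $p_k\in L$, we have $j\le k<l$. Then $p_l\in\langle p_i,p_j\rangle$ gives $y_i<y_j<y_l$. Thus $p_i$ and $p_l$ are on opposite sides of $p_j$, so $(i,j)$ is not closing. It is therefore crossing, and $i+1<j$ and $y_{i+1}<y_i$. As $p_i\in\langle p_k,p_l\rangle$ and $y_i<y_l$, we get
\[
y_{i+1}<y_i<y_k<y_l .
\]
This puts $p_{i+1}$ in $\langle p_k,p_l\rangle=L$, a contradiction.
\end{proof}

\section{Non-degenerate sets: counting the pairs}\label{sec:count}

It remains to find enough marked pairs. Two points $(x,y)$, $(x',y')$ form an {\em increasing} pair if $(x-x')(y-y')>0$, and a {\em decreasing} pair if this product is negative. A point is a {\em pivot} if the pairs containing it are all increasing or all decreasing. Equivalently, all points to its right lie on one of its sides, and all points to its left lie on the other.

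\begin{lemma}\label{lem:count}
If there are $u$ pivots, then there are at least $n+1-u$ marked pairs.
\end{lemma}

\begin{proof}
To each $p_j$ with $j<n$ that is not a pivot, we assign a marked pair.
\begin{itemize}
\item Suppose the points to the right of $p_j$ occupy both of its sides. Let $p_k$ be the first of them on the side opposite to $p_{j+1}$. Then $(j,k)$ is crossing.
\item Suppose they all lie on one side. As $p_j$ is not a pivot, that side also contains a point to the left of $p_j$. Let $p_i$ be the rightmost such point. Then $(i,j)$ is closing.
\end{itemize}
Nothing lies to the right of $p_n$, so the rightmost point on either side of $p_n$ forms a closing pair with it. Thus $p_n$ receives two pairs if it is not a pivot, and one if it is.

Altogether we have assigned $n+1-u$ pairs. None is counted twice, since a crossing pair goes to its left end, a closing pair goes to its right end, and no pair is of both kinds.
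\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Two pivots and any third point form three increasing pairs or three decreasing pairs. Hence two pivots would define a universal line. So $u\le1$, and Lemmas~\ref{lem:distinct} and~\ref{lem:count} give at least $n$ distinct lines.
\end{proof}

\begin{remark}
Take $n\ge3$ and $y_2<y_3<\dots<y_n<y_1$, the tight example from~\cite{KP}. The only pivot is $p_1$, and the marked pairs are $(1,2),\dots,(1,n)$ and $(n-1,n)$. They define all $n$ lines of the set. In general, every marked pair is an edge of the horizontal visibility graph~\cite{HVG} of one of the sequences $(y_i)$ and $(-y_i)$.
\end{remark}

\section{Arbitrary sets: $n/4$ lines}\label{sec:arb}

Now $X$ is any set of $n\ge2$ points with no universal line, and $\ell$ is the number of its lines. A {\em column} of $X$ consists of all its points with a given $x$-coordinate, and a {\em row} consists of all its points with a given height.

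\begin{lemma}\label{lem:subset}
Every non-degenerate subset $Y$ of $X$ has at most $\ell$ points.
\end{lemma}

\begin{proof}
We may assume $|Y|\ge2$. Let $Y$ have $u$ pivots. Each line of $Y$ is the intersection of $Y$ with a line of $X$. So Lemmas~\ref{lem:distinct} and~\ref{lem:count} give $|Y|+1-u$ distinct lines of $X$, each containing at least two points of $Y$. If $u\le1$, we are done. Otherwise we find $u-1$ more lines, by an idea from~\cite[Section~2]{KP}.

After a reflection, we may assume that every pivot of $Y$ forms increasing pairs with all other points of $Y$. Suppose that two pivots $p,q$ belong to no decreasing pair of $X$. Then each point of $X$ forms a chain with $p$ and $q$ in the coordinatewise order, so $\langle p,q\rangle=X$, a contradiction. Hence at least $u-1$ pivots $p$ form a decreasing pair with some $s\in X$. If one of three points is between the other two, the three cannot contain both an increasing and a decreasing pair. Therefore $\langle p,s\rangle\cap Y=\{p\}$. These lines differ from each other and from the lines found before.
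\end{proof}

\begin{lemma}\label{lem:inner}
At most $\ell$ points of $X$ are neither highest nor lowest in their column. Similarly, at most $\ell$ points are neither leftmost nor rightmost in their row.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat columns. The line defined by two points of a column omits exactly those points that are outside the column and strictly between the two in height.

Let $a,q,b$ be consecutive points of a column, from bottom to top, and put $L=\langle a,b\rangle$. Neither $\langle a,q\rangle$ nor $\langle q,b\rangle$ is universal, so $L$ omits a point lower than $q$ and a point higher than $q$. All omitted points lie in the open horizontal strip between $a$ and $b$, and $q$ is the only point of $L$ in this strip. Thus $q$ is the unique point of $L$ whose height is strictly between the heights of two omitted points. Different points $q$ therefore give different lines.
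\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Delete the at most $2\ell$ points counted in Lemma~\ref{lem:inner}. Every row and every column now has at most two points left. Join two remaining points if they share a row or a column. Horizontal and vertical edges alternate along any cycle of this graph, so the graph is bipartite. Both color classes are non-degenerate, and by Lemma~\ref{lem:subset} each has at most $\ell$ points. Hence $n\le4\ell$.
\end{proof}

\end{document}
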